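\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Open image for quadratic maps with an automorphism]{Open image and eventual stability for quadratic rational functions with an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and let $\phi(x)=k(x+1/x)$ with $k\in K^*$. The Galois group of the iterated preimages of $0$ under $\phi$ centralizes the involution $x\mapsto -x$. Jones and Manes conjectured that it has finite index in this centralizer whenever $\phi$ is not post-critically finite, in analogy with the open image theorem for elliptic curves with complex multiplication. We prove their conjecture over $\Q$ and over every number field of degree at most five. Over an arbitrary number field we prove it for all $k$ outside an effectively computable finite set. For the same parameters we show that every non-periodic basepoint is eventually stable, and we obtain an open image theorem at every strictly preperiodic basepoint. All the results are unconditional.
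\end{abstract}

\maketitle

\section{Introduction}

One of the guiding problems on arboreal Galois representations is to find an analogue of Serre's open image theorem \cite{serre}. The Galois group of the iterated preimages of a point should have finite index in the largest group that the dynamics allows; see \cite{survey} for an overview. Over number fields, general results of this kind tend to rest on two unproved statements. One is Diophantine, such as the $abc$ conjecture, and the other bounds the number of irreducible factors of the iterates (see for instance \cite{BT}). Unconditional theorems are confined to special families, and usually carry integrality or congruence hypotheses on the parameter.

This paper concerns the dynamical counterpart of complex multiplication in degree two. Let $K$ be a number field, let $\phi\in K(x)$, and let $\alpha\in\PP^1(K)$ be a non-periodic point. The sets $\phi^{-n}(\alpha)\subset\PP^1(\overline K)$, $n\ge0$, are the levels of a rooted tree $T(\alpha)$, in which the children of a vertex are its preimages under $\phi$. We write $G_\infty(\phi,\alpha)$ for the image of $\Gal(\overline K/K)$ in $\Aut(T(\alpha))$. Suppose that $\phi$ is quadratic, is not post-critically finite (PCF), and commutes with a non-trivial M\"obius transformation. Then $\phi$ is conjugate over $\overline K$ to
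$$
\phi_k(x)=k\left(x+\frac1x\right)
$$
for some $k\in K^*$, and the M\"obius transformation becomes $x\mapsto-x$. The study of basepoints fixed by this involution reduces to the case $\alpha=0$; for these facts see \cite[Section 2]{JM}. The involution acts on $T(0)$, and $G_\infty(\phi_k,0)$ lies in its centralizer $C_\infty\subset\Aut(T(0))$. This centralizer plays the role of a Cartan subgroup.

\begin{conjecture}[Jones--Manes {\cite[Conjecture 1.3]{JM}}]\label{JMconj}
Let $K$ be a number field and $k\in K^*$. If $\phi_k$ is not PCF, then $[C_\infty:G_\infty(\phi_k,0)]<\infty$.
\end{conjecture}

Call $k\in K^*$ \emph{admissible} if there is a prime $\p$ of $K$ at which at least one of
\begin{equation}\label{four}
2k-1,\qquad 2k+1,\qquad 2k^2-k+1,\qquad 2k^2+k+1
\end{equation}
has positive valuation, where $v_\p(0)=\infty$. Thus $k$ fails to be admissible only when all four numbers are reciprocals of algebraic integers. In particular the notion does not depend on $K$. Our main result is the following.

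\begin{theorem}\label{main}
Conjecture \ref{JMconj} is true for every admissible $k$. In particular:
\begin{enumerate}
\item if $[K:\Q]\le5$, then it is true for all $k\in K^*$;
\item for any number field $K$, it is true for all $k\in K^*$ outside an effectively computable finite set.
\end{enumerate}
\end{theorem}

To our knowledge the conjecture was not previously known over any number field, nor for all $k\in\Z$. Jones and Manes proved it for $k$ in a congruence class when $[K:\Q]$ is odd, for rational $k$ satisfying one of a list of local conditions, and for the integers $k$ with $|k|\le10000$ \cite[Theorems 1.5--1.7 and the accompanying discussion]{JM}. The four numbers in \eqref{four} already occur in their list, together with quadratic non-residue conditions. For example, they treat the case where $2k\pm1$ has a prime factor $p\equiv3,5\pmod 8$. Such conditions ensure that the numerator of every iterate of $\phi_k$ is irreducible. No argument of that kind can reach all rational $k$, because the numerators are sometimes reducible (Example \ref{twothirds}).

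We work instead with a weaker property. For non-periodic $\alpha$, the pair $(\phi,\alpha)$ is \emph{eventually stable} over $K$ if the number of Galois orbits on $\phi^{-n}(\alpha)$ is bounded independently of $n$; see \cite[Section 2]{JL} for equivalent definitions.

\begin{theorem}\label{mainstable}
Let $K$ be a number field and let $k\in K^*$ be admissible. Then $(\phi_k,\alpha)$ is eventually stable over $K$ for every non-periodic $\alpha\in\PP^1(K)$.
\end{theorem}

Jones and Levy \cite[Conjecture 1.2]{JL} conjectured eventual stability at non-periodic points for all rational functions of degree at least two over number fields. Tucker and Zhu \cite{TZ} have shown that power maps whose degree is not a prime power must be excluded. The criteria of \cite{JL} generalize Eisenstein's criterion, and so depend on ramification. Our proof uses them in two boundary cases, but its main source of Galois conjugates is a single Frobenius element. If one of the numbers \eqref{four} vanishes modulo a prime of good reduction, then $\phi_k$ reduces to a power map or to a Latt\`es map whose iterates come from cyclic isogenies. Frobenius then acts on the relevant $2$-power torsion through an open subgroup of $\Z_2^*$, and this is enough whatever its index may be. The description of these reductions by algebraic groups is not new. Ugolini \cite{U1,U2,U3} used it to determine their graphs over finite fields and to construct sequences of irreducible polynomials.

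Our last main result shows that eventual stability is the only obstruction to an open image theorem for $\phi_k$ at a strictly preperiodic point, that is, a non-periodic point with finite forward orbit. Note that $0$ is such a point, since it maps to the fixed point $\infty$.

\begin{theorem}\label{mainopen}
Let $K$ be a number field and $k\in K^*$, and suppose that $\phi_k$ is not PCF. Let $\alpha\in\PP^1(K)$ be strictly preperiodic. Put $\Gamma=C_\infty$ if $\alpha=0$ and $\Gamma=\Aut(T(\alpha))$ otherwise. Then $[\Gamma:G_\infty(\phi_k,\alpha)]$ is finite if and only if $(\phi_k,\alpha)$ is eventually stable over $K$. In particular, the index is finite when $k$ is admissible.
\end{theorem}

The idea that a preperiodic basepoint lets the theorems of Siegel and Faltings replace the $abc$ conjecture is used in \cite{quaddiv} and \cite{JM}. Han and Tucker \cite{HT} have recently exploited preperiodic basepoints for unicritical polynomials of prime-power degree, and eventual stability takes the place of irreducibility in the finite index theorems of \cite{BT,BDGHT}. The proof of Theorem \ref{mainopen} combines these two ideas. One consequence is that, for admissible $k$ with $\phi_k$ not PCF, the prime divisors of any infinite orbit of $\phi_k$ have density zero (Corollary \ref{density}).

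We do not prove Conjecture \ref{JMconj} for non-admissible $k$. Such parameters exist, and they first occur in degree six (Example \ref{sextic}).

The paper is organized as follows. Section \ref{finite} treats backward orbits over finite fields. In Section \ref{stable} we prove Theorem \ref{mainstable} and show that non-admissible parameters are rare. Section \ref{open} contains the proofs of Theorems \ref{mainopen} and \ref{main}.

\section{Backward orbits over finite fields}\label{finite}

A \emph{branch} of a map $\phi$ is a sequence $(b_n)_{n\ge0}$ with $\phi(b_{n+1})=b_n$ for all $n$. We call it \emph{periodic} if every $b_n$ is a periodic point. A point has at most one periodic preimage, so at most one periodic branch starts at a given point, and this branch stays in a single cycle. Conversely, a branch that takes only finitely many values is periodic. Indeed, some value is then taken infinitely often, this value is a periodic point, and every $b_n$ lies in its forward orbit.

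In this section we show that, for certain $k$ in a finite field, degrees grow as fast as possible along every non-periodic branch of $\phi_k$. Compare \cite{U3}, and the notion of settledness in \cite{JB}.

\subsection{Endomorphisms with cyclic kernels}

\begin{lemma}\label{cyclic}
Let $A$ be $\Gm$ or an elliptic curve over $\F_q$, and let $\pi$ be an endomorphism of $A$ defined over $\F_q$. Suppose that for every $n$ the kernel of $\pi^n$ on $A(\overline\F_q)$ is cyclic of order $2^n$. If $(P_n)$ is a non-periodic branch of $\pi$ in $A(\overline\F_q)$, then there is $c>0$ with $[\F_q(P_n):\F_q]\ge c\,2^n$ for all $n$.
\end{lemma}

\begin{proof}
We write $A$ additively and let $\sigma$ be the $q$-power Frobenius. Let $N=\bigcup_n\ker\pi^n$, and let $B$ be the group of $\pi$-periodic points of $A(\overline\F_q)$. Both groups are stable under $\pi$ and $\sigma$. Fitting's lemma, applied to $\pi$ on each of the finite groups $A(\F_{q^r})$, gives $A(\overline\F_q)=N\oplus B$.

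By hypothesis $N\cong\Q_2/\Z_2$, and $\ker\pi^j$ is its $2^j$-torsion subgroup. Hence $\sigma$ acts on $N$ as multiplication by some $\lambda\in\Z_2^*$. We have $\lambda^2\ne1$, because $N$ is infinite and $A(\F_{q^2})$ is finite. Put $e=v_2(\lambda^2-1)$. Since $\lambda^2\equiv1\pmod 8$, we have
\begin{equation}\label{lte}
v_2(\lambda^{2r}-1)=e+v_2(r)\qquad\text{for all }r\ge1.
\end{equation}

Let $Q_n$ be the component of $P_n$ in $N$. As the branch is not periodic, $Q_m\neq0$ for some $m$. For $n\ge m$ we have $\pi^{n-m}Q_n=Q_m\ne0$, so the order of $Q_n$ exceeds $2^{n-m}$. Now let $r=[\F_q(P_n):\F_q]$. Then $\sigma^r$ fixes $P_n$, and therefore $Q_n$, so $\lambda^r\equiv1\pmod{2^{n-m}}$. By \eqref{lte} we obtain $r\ge2^{n-m-e}$. This inequality is trivial for $n<m$, so we may take $c=2^{-m-e}$.
\end{proof}

\subsection{Power and Latt\`es parameters}

\begin{proposition}\label{special}
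Let $k\in\F_q^*$ satisfy $2k=1$ or $2k^2+k+1=0$. Then for each non-periodic branch $(b_n)$ of $\phi_k$ in $\PP^1(\overline\F_q)$ there is $c>0$ with
$$
[\F_q(b_n):\F_q]\ge c\,2^n\qquad\text{for all }n.
$$
If $2k=1$, then the critical points of $\phi_k$ are $1$ and $-1$, and each is its own unique preimage. If $2k^2+k+1=0$, then no critical point of $\phi_k$ is periodic.
\end{proposition}

\begin{proof}
Write $\phi=\phi_k$. Suppose first that $2k=1$, so that $q$ is odd. The M\"obius transformation $\theta(z)=(z+1)/(z-1)$ satisfies $\phi(\theta(z))=\theta(z^2)$ and takes $\{0,\infty\}$ to $\{-1,1\}$. This gives the assertion on critical points. A non-periodic branch avoids $\pm1$, and so is the image under $\theta$ of a non-periodic branch of the squaring map on $\Gm$. Lemma \ref{cyclic} applies to the latter.

Now suppose that $2k^2+k+1=0$. We construct an elliptic curve $E/\F_q$, an endomorphism $\pi$ satisfying the hypothesis of Lemma \ref{cyclic}, and a map $x\colon E\to\PP^1$ of degree two, with fibers $\{P,-P\}$, such that $x\circ\pi=\phi\circ x$.

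Assume that $q$ is odd, and put $a=2k$, so that $a^2+a+2=0$. This equation excludes $a=\pm1$ and $a^2=-1$. Hence the four points $\pm a$, $\pm a^{-1}$ are distinct. The same equation gives $a(a^2+1)=2$, whence
$$
\phi(1)=a,\qquad\phi(a)=\phi(a^{-1})=\frac{a^2+1}{2}=a^{-1}.
$$
As $\phi$ is odd, neither of the critical points $\pm1$ is periodic. We also have
$$
\phi(x)\mp a=\frac{k(x\mp1)^2}{x},\qquad
\phi(x)\mp a^{-1}=\frac{k(x\mp a)(x\mp a^{-1})}{x}.
$$
Multiplying these four identities shows that $g(x)=(x^2-a^2)(x^2-a^{-2})$ satisfies
$$
g(\phi(x))=\frac{k^4(x^2-1)^2}{x^4}\,g(x).
$$
Let $E$ be the smooth projective model of $y^2=g(x)$, with origin $(a^{-1},0)$. The origin is a ramification point of $x$, so negation is $(x,y)\mapsto(x,-y)$. The map
$$
\pi(x,y)=\left(\phi(x),\ \frac{k^2(x^2-1)}{x^2}\,y\right)
$$
fixes the origin, and is therefore an endomorphism of $E$ of degree two. Since $q$ is odd, $\ker\pi^n$ has order $2^n$. Moreover $\pi$ fixes the point $(-a^{-1},0)$, which has order two. Thus $\ker\pi^n$ does not contain $E[2]$, and so it is cyclic.

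Assume next that $q$ is even, so that $k=1$. The only critical point of $\phi$ is $1$, and its orbit is $1\mapsto0\mapsto\infty\mapsto\infty$. Let $E$ be the curve $y^2+xy=x^3+1$, which is ordinary because $(0,1)$ has order two. Let $F$ be its $2$-power Frobenius endomorphism and $\pi$ the dual of $F$. The duplication formula reads $x([2]P)=x(P)^2+x(P)^{-2}$, that is, $x(\pi(FP))=\phi(x(FP))$. Since $F$ is bijective on $E(\overline\F_2)$, we get $x\circ\pi=\phi\circ x$. For the same reason, $F^n\pi^n=[2^n]$ shows that $\pi^n$ and $[2^n]$ have the same kernel on $E(\overline\F_2)$. This kernel is cyclic of order $2^n$.

In either characteristic, a branch $(b_n)$ of $\phi$ lifts to a branch $(P_n)$ of $\pi$. Indeed, if $x(P_n)=b_n$ and $x(P')=b_{n+1}$, then $\pi P'=\pm P_n$, and we take $P_{n+1}=\pm P'$ accordingly. If $(b_n)$ is not periodic then neither is $(P_n)$. As $[\F_q(P_n):\F_q(b_n)]\le2$, Lemma \ref{cyclic} completes the proof.
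\end{proof}

\section{Eventual stability over number fields}\label{stable}

In this section $K$ is a number field. If $\phi\in K(x)$ has good reduction at a prime $\p$ with residue field $\F_q$, we fix an extension of $\p$ to $\overline K$ and denote reduction by a bar. For each $\beta\in\PP^1(\overline K)$, the fiber $\phi^{-1}(\beta)$ reduces to the fiber $\bar\phi^{-1}(\bar\beta)$, both being counted with multiplicity.

\subsection{Lifting from the residue field}

A periodic branch of $\bar\phi$ carries no information about degrees. The next proposition gets around this by passing to a Galois conjugate.

\begin{proposition}\label{lift}
Let $\phi\in K(x)$ have degree $d\ge2$ and good reduction at $\p$, and let $\alpha\in\PP^1(K)$ be non-periodic. Assume that:
\begin{enumerate}
\item for each non-periodic branch $(b_n)$ of $\bar\phi$ with $b_0=\bar\alpha$, there is $c>0$ such that $[\F_q(b_n):\F_q]\ge c\,d^n$ for all $n$;
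\item $\bar\alpha$ does not lie in a cycle of $\bar\phi$ containing a critical point.
\end{enumerate}
Then $(\phi,\alpha)$ is eventually stable over $K$.
\end{proposition}

\begin{proof}
We first note that at most one branch of $\phi$ starting at $\alpha$ has periodic reduction. There is at most one periodic branch $(b_n)$ with $b_0=\bar\alpha$, and by (2) the map $\bar\phi$ is unramified at each $b_n$. Hence any point reducing to $b_n$ has exactly one preimage reducing to $b_{n+1}$.

Let $(\beta_n)$ be any branch of $\phi$ with $\beta_0=\alpha$. The $\beta_n$ are distinct because $\alpha$ is not periodic. They have bounded height, since their canonical heights are $d^{-n}\hat h_\phi(\alpha)$. By Northcott's theorem they do not all lie in $\PP^1(K)$, so $(\beta_n)$ has at least two distinct Galois conjugates. By the previous paragraph, some conjugate $(\beta_n')$ has non-periodic reduction. Then (1) gives $c>0$ with
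$$
[K(\beta_n):K]=[K(\beta_n'):K]\ge[\F_q(\bar\beta_n'):\F_q]\ge c\,d^n .
$$
Each of the degrees $[K(\beta_{n+1}):K(\beta_n)]$ is an integer not exceeding $d$. It follows that there is $m$ such that this degree equals $d$ for all $n\ge m$.

Call a vertex $\beta$ of $T(\alpha)$ \emph{stable} if $[K(\gamma):K(\beta)]=d^j$ for all $j\ge0$ and all $\gamma\in\phi^{-j}(\beta)$. For a given $j$ it suffices to check one $\gamma$, since the conjugates of a point of degree $d^j$ fill out $\phi^{-j}(\beta)$. Thus $\beta_m$ is stable, and we have shown that every branch starting at $\alpha$ contains a stable vertex.

The children of a stable vertex are stable. So the vertices that are not stable, if there are any, form a rooted subtree containing no infinite branch. By K\"onig's lemma this subtree is finite. Hence there is a level $M$ all of whose vertices are stable, and each later level consists of at most $d^M$ Galois orbits.
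\end{proof}

For the cases that Proposition \ref{lift} does not cover, we need the following special cases of two theorems of Jones and Levy.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{JL}}]\label{JLthm}
Let $\phi\in K(x)$ have degree $d\ge2$ and good reduction at $\p$, and let $\alpha\in\PP^1(K)$ be non-periodic. Then $(\phi,\alpha)$ is eventually stable over $K$ if either
\begin{enumerate}
\item $\bar\phi(x)=x^d$ and $d$ is a power of the residue characteristic, or
\item $\bar\phi^{-1}(\bar\alpha)=\{\bar\alpha\}$ in $\PP^1(\overline\F_q)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainstable}]
Since $\phi_k$ is odd, we have $\phi_{-k}^n=(-1)^n\phi_k^n$. So $\phi_k$ and $\phi_{-k}$ have the same periodic points, and $\phi_{-k}^{-n}(\alpha)=(-1)^n\phi_k^{-n}(\alpha)$. We may therefore replace $k$ by $-k$ if necessary, and assume that there is a prime $\p$, with valuation $v$, such that
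$$
v(2k-1)>0\qquad\text{or}\qquad v(2k^2+k+1)>0 .
$$
Either inequality forces $v(k)\le0$.

Suppose that $v(k)=0$. The forms $k(X^2+Y^2)$ and $XY$ have no common zero in $\PP^1(\overline\F_q)$, so $\phi_k$ has good reduction $\phi_{\bar k}$. If $2\bar k=1$ and $\bar\alpha=\pm1$, then Theorem \ref{JLthm}(2) applies. In all other cases Proposition \ref{special} supplies both hypotheses of Proposition \ref{lift}.

Suppose that $v(k)<0$. If $v(2k^2+k+1)>0$, then $k(2k+1)$ is a unit at $\p$, and so $v(2k+1)>0$. Thus in both cases $2k\equiv\pm1\pmod\p$. It follows that $v(2)=-v(k)>0$, and hence that $v(2k-1)>0$. Choose $\xi$ with $\xi^2=k/(1-k)$, and put $\mu(w)=\xi(1+w/k)$. Then
$$
\phi_k(\mu(w))=\xi\left(k+w+\frac{1-k}{1+w/k}\right),
$$
which gives
$$
(\mu^{-1}\circ\phi_k\circ\mu)(w)=\frac{w(w+2k-1)}{1+w/k}.
$$
This map reduces to $w^2$ at any prime of $K(\xi)$ above $\p$, and the residue characteristic is two. Applying Theorem \ref{JLthm}(1) with basepoint $\mu^{-1}(\alpha)$, we find that $(\phi_k,\alpha)$ is eventually stable over $K(\xi)$, and hence over $K$.
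\end{proof}

\begin{remark}
Combined with a theorem of Sookdeo \cite{sookdeo} (see \cite[Theorem 3.1]{JL}), Theorem \ref{mainstable} has the following consequence. For admissible $k$, non-periodic $\alpha$, and any finite set $S$ of places containing the archimedean ones, only finitely many points of $T(\alpha)$ are $S$-integral with respect to a given non-preperiodic point of $\PP^1(K)$.
\end{remark}

\subsection{Parameters that are not admissible}

\begin{proposition}\label{admissible}
Every non-zero algebraic number of degree at most five is admissible. Each number field contains only finitely many non-admissible $k$, and they can be determined effectively.
\end{proposition}

\begin{proof}
Let $\omega=(1+\sqrt{-7})/2$ and $\omega'=1-\omega$. Then
$$
\omega\omega'=2,\qquad\omega^2=\omega-2,\qquad\omega'^2=-1-\omega .
$$
The ring $\Z[\omega]$ is a principal ideal domain with unit group $\{\pm1\}$, and $\omega$ and $\omega'$ are non-associate primes in it.

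Let $k\neq0$ be non-admissible, so that $s=1/(2k-1)$ is an algebraic integer. In terms of $s$, the other three numbers in \eqref{four} are
\begin{equation}\label{ins}
\frac{1+2s}{s},\qquad
\frac{(1+\omega s)(1+\omega's)}{2s^2},\qquad
\frac{(1-\omega^2s)(1-\omega'^2s)}{2s^2}.
\end{equation}
In each fraction the numerator divides the denominator in the ring of algebraic integers. Since $1+\tau s$ is coprime to $\tau s$ for any algebraic integer $\tau$, we conclude that
\begin{equation}\label{divides}
1+2s\text{ is a unit},\qquad 1+\omega s\mid\omega',\qquad 1-\omega^2s\mid\omega' .
\end{equation}
In the same way $1+\omega's\mid\omega$.

If $k\in K$, then $u=1+\omega s$ and $u'=1+\omega's$ are elements of $K(\omega)$ that are units away from $2$, and they satisfy $\omega'u-\omega u'=\omega'-\omega\ne0$. An $S$-unit equation in two unknowns has finitely many solutions, which can be found effectively \cite[Chapter 4]{EG}. This proves the second assertion.

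For the first, let $s_1,\dots,s_n$ be the conjugates of $s$ over $\Q$, where $n=[\Q(k):\Q]$, and put
$$
h(X)=\prod_{i=1}^n(1+s_iX)\in\Z[X].
$$
Every conjugate of $k$ is non-admissible, so \eqref{divides} holds for each $s_i$. Hence $h(2)=\pm1$, while $h(\omega)$ and $h(-\omega^2)$ divide $\omega'^n$ in $\Z[\omega]$. Furthermore
$$
\frac{1-\omega^2s_i}{1+\omega s_i}=1+\omega s_i\cdot\frac{\omega'^2}{1+\omega s_i}
$$
is an algebraic integer congruent to $1$ modulo $\omega'$. So $h(\omega)$ and $h(-\omega^2)$ have the same $\omega'$-adic valuation $j$, where $0\le j\le n$. As $1-\omega=\omega'$ and $1+\omega^2=-\omega'$, there are signs $\epsilon_\tau=\pm1$ with
$$
h(\tau)=\epsilon_\tau(1-\tau)^j\qquad\text{for }\tau\in\{2,\omega,-\omega^2\}.
$$

Put $r(X)=h(X)-(1-X)^j$, so that $r(0)=0$. For each of the three values of $\tau$, the number $1-\tau$ is prime to $\omega$. Since $\omega^2\nmid2$, it follows that $\epsilon_\tau=1$ if and only if $\omega^2\mid r(\tau)$. Now $-\omega^2\equiv0$ and $\omega\equiv2$ modulo $\omega^2$, whence $\epsilon_{-\omega^2}=1$ and $\epsilon_\omega=\epsilon_2$. If $\epsilon_\omega=\epsilon_2=-1$, then $h(X)+(1-X)^j$ is divisible in $\Z[X]$ by $(X-2)(X^2-X+2)$. Comparing constant terms gives $4\mid2$, which is false.

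Thus all three signs are positive, and $r$ vanishes at the six distinct points $0$, $2$, $\omega$, $\omega'$, $-\omega^2$, $-\omega'^2$. If $n\le5$, then $r=0$. This gives $s=-1$ and $k=0$, a contradiction.
\end{proof}

\begin{example}\label{sextic}
The degree bound in Proposition \ref{admissible} is sharp. For a non-zero integer $t$, write
$$
1+tX(X-2)(X^2-X+2)(X^2-3X+4)=\prod_{i=1}^6(1+s_iX).
$$
The $s_i$ are non-zero algebraic integers. None equals $-1$, because the left side takes the value $1-4t$ at $X=1$. The left side equals $1$ at each of $2,\omega,\omega',-\omega^2,-\omega'^2$, so for $s=s_i$ all three numerators in \eqref{ins} are units. Hence $k=(1+s_i)/(2s_i)$ is not admissible.
\end{example}

\section{Finite index at preperiodic basepoints}\label{open}

Throughout this section $K$ is a number field, $\phi=\phi_k\in K(x)$ is not PCF, and $\alpha\in\PP^1(K)$ is strictly preperiodic. Put $x_n=\phi^n(1)$, so that $x_1=2k$. The two critical orbits are $(x_n)$ and $(-x_n)$, and both are infinite. In particular the $x_n$ are distinct elements of $K^*$, and $\alpha\ne\pm x_n$ for all $n$. Thus $T(\alpha)$ is a complete binary tree. We let $G_N$ be the group induced by $G_\infty(\phi,\alpha)$ on the levels up to $N$.

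Until the proof of Theorem \ref{mainopen} we also assume that $\alpha\ne0$. The finite set $\{\phi^j(\alpha):j\ge1\}$ contains neither $\alpha$ nor $-\alpha$, since $\phi^j(\alpha)=-\alpha$ would give $\phi^{2j}(\alpha)=\alpha$. Let $L$ be a finite extension of $K$. Call a prime $\p$ of $L$ \emph{good} if
\begin{enumerate}
\item[(a)] $2$, $k$ and $\alpha$ are units at $\p$, and
\item[(b)] $\phi^j(\alpha)\not\equiv\pm\alpha\pmod\p$ for all $j\ge1$.
\end{enumerate}
All but finitely many primes are good. At a good prime $\phi$ has good reduction. Every vertex of $T(\alpha)$ is integral above such a prime, because $\bar\phi$ fixes $\infty$ and $\bar\alpha\ne\infty$.

Let $(A_r,B_r)$ be the $r$th iterate of the map $(X,Y)\mapsto(k(X^2+Y^2),XY)$. For any vertex $\beta$, a comparison of roots and leading coefficients gives
$$
A_r(X,Y)-\beta B_r(X,Y)=k^{2^r-1}\prod_{\gamma\in\phi^{-r}(\beta)}(X-\gamma Y).
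$$
Suppose that $\beta\in L$, that $\p$ is good, and that $a,b\in L$ satisfy $\min(v_\p(a),v_\p(b))=0$. Then
\begin{equation}\label{product}
v_\p\Bigg(\prod_{\gamma\in\phi^{-r}(\beta)}(a-\gamma b)\Bigg)=\max\big(0,\ v_\p(\phi^r(a/b)-\beta)\big).
\end{equation}
This is clear if $B_r(a,b)$ is a unit at $\p$. If it is not, then $A_r(a,b)$ is a unit by good reduction, and both sides are zero.

\begin{lemma}\label{oddprime}
Let $\beta\in L$ be a vertex of $T(\alpha)$. For all but finitely many $n$, there is a good prime $\p$ of $L$ such that $v_\p(x_n-\beta)$ is positive and odd.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of primes of $L$ that contains all primes that are not good, and such that the ring $R$ of $S$-integers is a principal ideal domain. Let $W$ be a set of representatives for the finite group $R^*/R^{*2}$. The polynomial $f(x)=\prod_{\gamma\in\phi^{-3}(\beta)}(x-\gamma)\in L[x]$ has eight distinct roots. So for each $w\in W$ the curve $wy^2=f(x)$ has genus three, and by Faltings' theorem \cite{faltings} it has finitely many $L$-rational points.

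Suppose that $n\ge3$ and that no prime as in the lemma exists. Write $x_{n-3}=a/b$ with $a,b\in R$ coprime. By \eqref{product}, the non-zero element $b^8f(a/b)$ has even valuation at every prime outside $S$. It is therefore an element of $W$ times a square. Thus $x_{n-3}$ is the $x$-coordinate of an $L$-rational point on one of our finitely many curves. Since the $x_n$ are distinct, this happens for only finitely many $n$.
\end{proof}

For a vertex $\gamma$ of level $N-1$, let $\tau_\gamma$ be the automorphism of the levels up to $N$ that exchanges the two children of $\gamma$ and fixes all other vertices.

\begin{lemma}\label{transposition}
Let $\beta\in L$ be a vertex of level $m$, let $n\ge1$, and put $N=m+n$. Suppose that $v_\p(x_n-\beta)$ is positive and odd for some good prime $\p$. Then $\tau_\gamma\in G_N$ for some $\gamma\in\phi^{-(n-1)}(\beta)$.
\end{lemma}

\begin{proof}
Let $U$ be the maximal unramified extension of the completion $L_\p$. Embed $\overline K$ in $\overline U$ over $L$, and extend $v_\p$ to $\overline U$. All congruences below are modulo the maximal ideal.

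From $x_n\equiv\beta$ we get $x_N\equiv\alpha$. If $\alpha\equiv\pm x_j$ with $1\le j<N$, then applying $\phi^{N-j}$ gives $\phi^{N-j}(\alpha)\equiv\pm\alpha$, contrary to (b). Hence no vertex of level at most $N-2$ is congruent to $\pm x_1$. The children of a vertex $\gamma$ are the roots of $kx^2-\gamma x+k$, whose discriminant is
$$
D(\gamma)=(\gamma-x_1)(\gamma+x_1).
$$
So $D(\gamma)$ is a unit whenever $\gamma$ has level at most $N-2$. By induction, the vertices of each level up to $N-1$ lie in $U$ and are pairwise incongruent.

Now consider level $N-1$. No vertex there is congruent to $-x_1$, for this would give $\alpha\equiv-x_N\equiv-\alpha$, contrary to (a). At most one vertex there is congruent to $x_1$. On the other hand, \eqref{product} with $(a,b)=(x_1,1)$ and $r=n-1$ gives
$$
\sum_{\gamma\in\phi^{-(n-1)}(\beta)}v_\p(x_1-\gamma)=v_\p(x_n-\beta).
$$
It follows that exactly one vertex $\gamma$ of level $N-1$ is congruent to $x_1$, that it belongs to $\phi^{-(n-1)}(\beta)$, and that $v_\p(D(\gamma))$ is odd. The children of this $\gamma$ generate a quadratic extension of $U$, while all other vertices of level at most $N$ lie in $U$. So some element of $\Gal(\overline U/U)$ acts as $\tau_\gamma$.
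\end{proof}

\begin{proof}[Proof of Theorem \ref{mainopen}]
The group $\Gamma$ is transitive on every level of $T(\alpha)$, so a subgroup of index $e$ has at most $e$ orbits on each level. Thus finite index implies eventual stability.

Conversely, assume that $(\phi,\alpha)$ is eventually stable, and suppose first that $\alpha\ne0$. The number of Galois orbits on level $n$ is non-decreasing and bounded, so it is constant from some level $m$ on. Each orbit on a later level is then the full preimage of an orbit on level $m$.

Apply Lemmas \ref{oddprime} and \ref{transposition}, with $L=K(\phi^{-m}(\alpha))$, to each of the finitely many vertices $\beta$ of level $m$. We find that for all large $N$, each such $\beta$ has a descendant $\gamma$ of level $N-1$ with $\tau_\gamma\in G_N$. Consequently every $\Gal(\overline K/K)$-orbit on level $N-1$ contains a vertex $\gamma$ with $\tau_\gamma\in G_N$. Since $g\tau_\gamma g^{-1}=\tau_{g(\gamma)}$ for $g\in G_N$, the group $G_N$ contains $\tau_\gamma$ for every $\gamma$ of level $N-1$. These elements generate the group of all automorphisms of the levels up to $N$ that are trivial on level $N-1$. Therefore the index of $G_N$ in the automorphism group of the truncated tree is independent of $N$ for large $N$. As $G_\infty(\phi,\alpha)$ is closed, it has finite index in $\Aut(T(\alpha))$.

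Now suppose that $\alpha=0$. The children of $0$ are $\pm i$, where $i^2=-1$, and $x\mapsto-x$ exchanges the subtrees $T(i)$ and $T(-i)$. Hence the stabilizer of $i$ has index two in $C_\infty$, and restriction maps this stabilizer isomorphically onto $\Aut(T(i))$. The point $i$ is non-zero and strictly preperiodic. Since $\phi^{-n}(i)\subset\phi^{-n-1}(0)$, and a Galois orbit over $K$ splits into at most two orbits over $K(i)$, the pair $(\phi,i)$ is eventually stable over $K(i)$. By the case already treated, the image of $\Gal(\overline K/K(i))$ has finite index in $\Aut(T(i))$. It follows that $G_\infty(\phi,0)$ has finite index in $C_\infty$.

The last assertion of the theorem now follows from Theorem \ref{mainstable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\alpha=0$ in Theorem \ref{mainopen}, and use Proposition \ref{admissible} for (1) and (2).
\end{proof}

By an argument that goes back to Odoni \cite{odoni}, and is used in \cite{quaddiv,JM}, we obtain the following. For $\alpha=0$ it concerns the prime divisors of an orbit.

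\begin{corollary}\label{density}
Suppose that $k\in K^*$ is admissible, that $\phi_k$ is not PCF, and that $\alpha\in K$ is strictly preperiodic. If $z\in K$ has infinite orbit, then the set of primes $\p$ of $K$ such that $\phi_k^n(z)\equiv\alpha\pmod\p$ for some $n\ge0$ has natural density zero.
\end{corollary}

\begin{proof}
Fix $N\ge1$. The orbit of $z$ does not contain $\alpha$, so the indices $n<N$ contribute finitely many primes. For any other prime in the set, the equation $\phi^N(x)=\alpha$ has a solution over the residue field. With finitely many exceptions, a Frobenius element at such a prime therefore fixes a vertex of level $N$. By the Chebotarev density theorem, the upper density of our set is at most the proportion of elements of $G_N$ that fix a vertex of level $N$.

Let $\rho_N$ be the corresponding proportion for the full automorphism group of the binary tree. Then $\rho_0=1$ and $\rho_{N+1}=\rho_N-\rho_N^2/2$, so $\rho_N\to0$. For $C_\infty$ the proportion is $\rho_{N-1}/2$. The proportion for $G_N$ is at most $[\Gamma:G_\infty(\phi,\alpha)]$ times that for $\Gamma$, and so it tends to zero by Theorem \ref{mainopen}.
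\end{proof}

\begin{example}\label{twothirds}
Let $K=\Q$ and $k=2/3$. We have $v_3(x_n)=-n$, so $\phi_k$ is not PCF. Up to a constant, the numerator of $\phi_k^2$ is
$$
4x^4+17x^2+4=(4x^2+1)(x^2+4).
$$
Thus $G_\infty(\phi_k,0)$ is intransitive on every level from the second on, and is a proper subgroup of $C_\infty$. Since $2k+1=7/3$, the prime $7$ shows that $k$ is admissible, and so this subgroup has finite index.
\end{example}

\end{document}
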